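\documentclass{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\lra}{\longrightarrow}
\newcommand{\smsm}{\smallsetminus}
\newcommand{\zero}{\hat 0}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Complementary syzygies of monomial ideals]
{Complementary syzygies of monomial ideals: \\
       on a question of Faridi}
\author{Claude}
\date{Autonomous unpublished manuscript}

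\begin{abstract}
Let $I$ be a monomial ideal in a polynomial ring $Q$ over a field, and suppose
that the top element of its LCM-lattice is the multidegree of a syzygy of $Q/I$
in step $i=a+b$. Faridi asked whether there are syzygies in steps $a$ and $b$
whose multidegrees are complements in the lattice. First, we show for every $I$
that there are complements in steps $a$ and $q$ with $q\le b$, and also with
$q\ge b$. Our main result is that the answer is positive for all $a$ and $b$
when the syzygy is detected by a monomial complete intersection containing $I$.
For a Stanley-Reisner ideal this means that a non-zero homology class is carried
by a join of boundaries of simplices. Finally, we give a positive answer when
the syzygy is a product of Koszul homology classes of homological degree at most
three. The question for arbitrary ideals remains open.
\end{abstract}

\maketitle

\tableofcontents

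\section{Introduction}\label{S:intro}

Much of what is known about the minimal free resolution of a monomial ideal $I$
in $Q=\Bbbk[x_1,\dots,x_n]$ comes from its LCM-lattice. By \cite{GaPeWe99} the
multigraded Betti numbers of $Q/I$ are the ranks of the homology groups of the
lower intervals of this lattice. By \cite{BjWa83} every element of a finite
lattice with non-zero homology has a complement. Faridi \cite{Fa19} asked
whether complements can be found among the multidegrees of syzygies, in steps
prescribed in advance; see also \cite{FaSh22}, Question 2.1.

\begin{question}\label{Q:Faridi}
Let $m$ be the least common multiple of the minimal generators of $I$. Suppose
that $\beta_{i,m}(Q/I)\ne 0$ and that $i=a+b$ with $a,b\ge 1$. Are there
complements $x$ and $y$ in the LCM-lattice of $I$ such that
$\beta_{a,x}(Q/I)\ne 0$ and $\beta_{b,y}(Q/I)\ne 0$?
\end{question}

The question was posed for squarefree ideals. The answer is positive for facet
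ideals of simplicial forests, \cite{Fa19}. Among the cases treated in
\cite{FaSh22} is the one where $I$ is squarefree, $m=x_1\cdots x_n$, and
$i=n-d+1$, with $d$ the least degree of a generator. The original motivation was
the subadditivity of maximal shifts, which \cite{HeSr16} had established for
$b=1$. More recently \cite{AdBjHaMaWe24} prove subadditivity in general, by
finding multidegrees $x$ and $y$ in steps $a$ and $b$ with $\lcm(x,y)=m$. This
is one of the two conditions for being complements. The other one,
$\gcd(x,y)\notin I$, is not part of their conclusion.

In this paper we prove three results on Question \ref{Q:Faridi}. The first,
Theorem \ref{T:bracket}, holds for every monomial ideal: some multidegree in
step $a$ has a complement in a step $q\le b$, and every minimal multidegree in
step $a$ has a complement in a step $q\ge b$. The other two give $q=b$ under a
hypothesis on the syzygy in degree $m$. Our main result, Theorem \ref{T:main},
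treats syzygies that map non-trivially to the Koszul complex of a monomial
complete intersection containing $I$. It produces a family of $2^i$
multidegrees, indexed by the subsets of $\{1,\dots,i\}$, in which complementary
subsets give complements. This contains the case $i=n-d+1$, and it applies in
any strand of the resolution. Theorem \ref{T:products} treats syzygies that are
products in Koszul homology. We do not settle Question \ref{Q:Faridi} for all
ideals; Remark \ref{R:open} describes what is left.

The paper is organized as follows. In Section \ref{S:prelim} we fix notation and
pass from multigraded resolutions to labeled complexes of vector spaces.

In Section \ref{S:Taylor} we recall the multiplication on the Taylor resolution
and use it to define a cocycle on the tensor square of the minimal resolution.
We also give a short proof of the theorem of \cite{AdBjHaMaWe24}, in the form
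that we need.

In Section \ref{S:given} we study the complements of a given element of the
lattice and prove Theorem \ref{T:bracket}.

In Section \ref{S:covers} we introduce essential covers, state Theorem
\ref{T:main}, and translate it into a statement about simplicial complexes.

Section \ref{S:proof} contains the proof of Theorem \ref{T:main}.

Finally, in Section \ref{S:products} we consider products in Koszul homology.

\section{Preliminaries}\label{S:prelim}

We work over a fixed field $\Bbbk$. The ring $Q=\Bbbk[x_1,\dots,x_n]$ carries
its fine grading, and we write multidegrees as monomials. The letter $I$ denotes
a non-zero proper monomial ideal, and a \emph{generator} of $I$ always means a
minimal monomial generator. We set $[i]=\{1,\dots,i\}$.

The \emph{LCM-lattice} $L$ of $I$ consists of the least common multiples of the
sets of generators, ordered by divisibility. Its least element is the monomial
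$1$, which we denote by $\zero$, and its greatest element is denoted by $m$. The
join $u\vee w$ is $\lcm(u,w)$. The meet $u\wedge w$ is the least common multiple
of the generators that divide both $u$ and $w$. The elements $u$ and $w$ are
\emph{complements} if $u\vee w=m$ and $u\wedge w=\zero$. The second condition
says that no generator divides both of them. An \emph{order ideal} of $L$ is a
subset that contains, with each of its elements, all smaller elements of $L$.

We call a monomial $u$ a \emph{$p$-degree} of $I$ if
\[
\beta_{p,u}(Q/I)=\dim_\Bbbk \Tor_p^Q(Q/I,\Bbbk)_u\ne 0.
\]
By Taylor's resolution \cite{Ta66} every $p$-degree lies in $L$, and
$\beta_{p,u}(Q/I)$ depends only on the generators that divide $u$. For
$y\in L$ with $y\ne\zero$ let $I_{\le y}$ be the ideal generated by the
generators that divide $y$. Its LCM-lattice is the interval $[\zero,y]$ of $L$,
and its $p$-degrees are the $p$-degrees of $I$ that divide $y$.

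Consider a complex of free multigraded $Q$-modules with a homogeneous basis.
Setting all variables equal to $1$ gives a complex of vector spaces, called its
\emph{frame}, cf.\ \cite{PeVe11}. We \emph{label} each basis element of the
frame by its multidegree. A linear map between frames is \emph{filtered} if it
sends each basis element with label $u$ to a combination of basis elements whose
labels divide $u$. Differentials, multigraded chain maps, and multigraded
homotopies all induce filtered maps.

We write $C$ for the frame of the minimal free resolution of $Q/I$. It has
$\beta_{p,u}(Q/I)$ basis elements of degree $p$ and label $u$. The only basis
element with label $\zero$ is $1\in C_0$. For an order ideal $U$ of $L$, the
basis elements with labels in $U$ span a subcomplex $C_U$. We write $C_{\le u}$
when $U=[\zero,u]$. Minimality has two consequences.

\begin{remark}\label{R:minimal}
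(a) The differential $d$ of $C$ strictly lowers labels.

(b) If $p\ge 1$ then every $p$-degree is properly divisible by a
$(p-1)$-degree. Indeed, a basis element of the minimal resolution is not a
boundary, so in positive degree it is not a cycle.
\end{remark}

\section{The Taylor algebra}\label{S:Taylor}

The frame $T$ of Taylor's resolution is the exterior algebra on symbols $e_z$,
one for each generator $z$ of $I$. Its differential is the derivation with
$d(e_z)=1$, and the label of $e_{z_1}\cdots e_{z_p}$ is
$z_1\vee\dots\vee z_p$. Thus a non-zero product of two basis elements is labeled
by the join of their labels. This product is the frame of the differential
graded algebra structure on Taylor's resolution, \cite{Ge76}.

Taylor's resolution is the direct sum of the minimal resolution and a
contractible complex. Therefore there are filtered chain maps
\[
\iota\colon C\lra T \qquad\text{and}\qquad \pi\colon T\lra C
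\]
with $\iota(1)=1$ and $\pi\iota=\mathrm{id}$, and $\iota\pi$ is homotopic to the
identity by a filtered homotopy. In particular, $C_U$ and $T_U$ have the same
homology for every order ideal $U$.

For $v,w\in L$ we define an order ideal and a quotient complex by
\[
A(v,w)=\{u\in L \mid u\le v \text{ and } u\vee w\ne m\},
\qquad
C(v,w)=C_{\le v}/C_{A(v,w)}.
\]
Thus $C(v,w)$ has as a basis those basis elements of $C$ whose label $u$
satisfies $u\le v$ and $u\vee w=m$. The next lemma is a chain level form of the
coning argument behind the complementation formula of \cite{BjWa83}.

\begin{lemma}\label{L:acyclic}
If $v$ and $w$ are not complements, then $C(v,w)$ has no homology.
\end{lemma}

\begin{proof}
If $v\vee w\ne m$ then $C(v,w)=0$. Otherwise some generator $z$ divides both $v$
and $w$. Let $U$ be either of the order ideals $[\zero,v]$ and $A(v,w)$. Then
$u\in U$ implies $u\vee z\in U$, so multiplication by $e_z$ preserves $T_U$.
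Since $d(e_zt)+e_z\,dt=t$ for all $t\in T$, the complex $T_U$ has no homology,
and neither does $C_U$. The lemma follows from the long exact sequence.
\end{proof}

Let $D\subseteq C\otimes C$ be spanned by the tensors $f\otimes g$ of basis
elements whose labels have join different from $m$. This is a subcomplex, and we
set
\[
N=(C\otimes C)/D.
\]
The complex $N$ is bigraded. Its differential is $d=d'+d''$, where
\[
d'(f\otimes g)=df\otimes g \qquad\text{and}\qquad
d''(f\otimes g)=(-1)^{\deg f}f\otimes dg .
\]

Assume that $m$ is an $i$-degree. Let $\varphi\colon C\lra\Bbbk$ be a linear
form that vanishes on all basis elements except those of degree $i$ and label
$m$. We define a linear form $\Phi$ on $C\otimes C$ by
\[
\Phi(f\otimes g)=\varphi\bigl(\pi(\iota f\cdot\iota g)\bigr).
\]

\begin{lemma}\label{L:cocycle}
The form $\Phi$ vanishes on $D$ and on all boundaries, hence induces a linear
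form on $\HH_i(N)$. Also, $\Phi(f\otimes 1)=\Phi(1\otimes f)=\varphi(f)$ for all
$f\in C$.
\end{lemma}

\begin{proof}
The map $f\otimes g\mapsto\pi(\iota f\cdot\iota g)$ is a chain map. It sends a
tensor of basis elements with labels $u$ and $w$ into $C_{\le u\vee w}$, so
$\Phi(D)=0$. By Remark \ref{R:minimal}(a) we have $\varphi d=0$, so $\Phi d=0$.
The last assertion follows from $\iota(1)=1$ and $\pi\iota=\mathrm{id}$.
\end{proof}

For the rest of this section and in the next one we fix a basis element $g_0$ of
degree $i$ and label $m$, and we choose $\varphi$ with $\varphi(g_0)=1$. No
label in $dg_0$ equals $m$. Hence $g_0\otimes 1$ and $1\otimes g_0$ are cycles
of $N$, and $\Phi$ takes the value $1$ on both.

The following result is due to \cite{AdBjHaMaWe24}, who work with shuffle
products of chains in the lattice. We include a proof because we need to know
that $x\ne m$.

\begin{proposition}\label{P:join}
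Suppose that $m$ is an $i$-degree and $i=a+b$ with $a,b\ge 1$. Then there are an
$a$-degree $x\ne m$ and a $b$-degree $y$ with $x\vee y=m$.
\end{proposition}

\begin{proof}
Let $Z$ be a cycle of $N$ that is concentrated in a single bidegree $(p,q)$ with
$p\ge 1$. Then $d'Z=0$ and $d''Z=0$. With respect to $d''$, the part of $N$ of
first degree $p$ is the direct sum of the complexes $f\otimes C(m,u)$, where $f$
runs over the basis of $C_p$ and $u$ is the label of $f$. Since $u\ne\zero$,
the elements $m$ and $u$ are not complements. By Lemma \ref{L:acyclic} we get
$Z=d''Y$ for some $Y$ of bidegree $(p,q+1)$.

The element $Z'=Z-dY=-d'Y$ is a cycle concentrated in bidegree $(p-1,q+1)$, and
$\Phi(Z')=\Phi(Z)$. By Remark \ref{R:minimal}(a), no first factor occurring in
$Z'$ has label $m$.

We apply this step $b$ times, starting from $g_0\otimes 1$. The result is a
cycle of bidegree $(a,b)$ on which $\Phi$ equals $1$, so it is not zero in $N$.
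The labels of any basis tensor occurring in it are the required $x$ and $y$.
\end{proof}

\section{Complements of a given element}\label{S:given}

By \cite{BjWa83}, if $m$ is an $i$-degree then every element of $L$ has a
complement. In this section we first show that a complement can be chosen among
the multidegrees of syzygies, with control on the step.

\begin{theorem}\label{T:given}
Suppose that $m$ is an $i$-degree, and let $v\in L$ be different from $\zero$
and $m$. Then there are integers $p,q\ge 1$ with $p+q=i$, a $p$-degree $u\le v$,
and a $q$-degree $w$, such that $w$ is a complement of both $u$ and $v$.
\end{theorem}

\begin{proof}
Let $N_v$ be the image of $C_{\le v}\otimes C$ in $N$. It is a subcomplex that
contains the cycle $1\otimes g_0$. Since $\Phi(1\otimes g_0)=1$, Lemma
\ref{L:cocycle} gives $\HH_i(N_v)\ne 0$.

List the elements of $L$ as $w_1,\dots,w_s$ in such a way that $w_j<w_k$ implies
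$j<k$. Let $N_v^k$ be spanned by the basis tensors of $N_v$ whose second factor
has label in $\{w_1,\dots,w_k\}$. This is a filtration of $N_v$ by subcomplexes.
By Remark \ref{R:minimal}(a) the map $d''$ is zero on its quotients, and
therefore
\[
N_v^k/N_v^{k-1}\ \cong\ \bigoplus_g\ C(v,w_k)\otimes g,
\]
where $g$ runs over the basis elements of $C$ with label $w_k$.

One of these quotients has homology in degree $i$. Thus there are an element
$w\in L$ and an integer $q$ such that $w$ is a $q$-degree and
$\HH_{i-q}\bigl(C(v,w)\bigr)\ne 0$. By Lemma \ref{L:acyclic} the element $w$ is
a complement of $v$. Put $p=i-q$. Since $C(v,w)$ is non-zero in degree $p$,
there is a $p$-degree $u\le v$ with $u\vee w=m$. Clearly $u\wedge w=\zero$ as
well.

A complement of $v$ is different from $\zero$ and from $m$. Hence $w\ne\zero$
and $u\ne\zero$, that is, $q\ge 1$ and $p\ge 1$.
\end{proof}

We now obtain complements in which one step is prescribed and the other is
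bounded, on whichever side we choose.

\begin{theorem}\label{T:bracket}
Suppose that $m$ is an $i$-degree and $i=a+b$ with $a,b\ge 1$.
\begin{enumerate}
\item  There is an $a$-degree with a complement that is a $q$-degree for some
       $q$ with $1\le q\le b$. The complement can be chosen to divide a
       $b$-degree.
\item  Every $a$-degree that is minimal with respect to divisibility has a
       complement that is a $q$-degree for some $q$ with $b\le q<i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $x$ and $y$ as in Proposition \ref{P:join}, and put $t=x\wedge y$. If
$t=\zero$ then $y$ is a complement of $x$, and we are done. Assume $t\ne\zero$.
We have $t\ne y$, for otherwise $m=x\vee y=x$.

The greatest element $y$ of the LCM-lattice of $I_{\le y}$ is a $b$-degree of
that ideal. By Theorem \ref{T:given}, applied to $I_{\le y}$ and $t$, there is a
$q$-degree $w\le y$ with $1\le q<b$ such that $w\wedge t=\zero$ and
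$w\vee t=y$. Then
\[
w\wedge x=w\wedge y\wedge x=w\wedge t=\zero
\qquad\text{and}\qquad
w\vee x=w\vee t\vee x=y\vee x=m .
\]

(2) Let $x$ be a minimal $a$-degree. By Remark \ref{R:minimal}(b), every
$p$-degree with $p>a$ is properly divisible by an $a$-degree. Hence $x\ne m$,
and no $p$-degree with $p>a$ divides $x$. In Theorem \ref{T:given} with $v=x$ we
therefore have $1\le p\le a$, and so $b\le q<i$.
\end{proof}

\begin{remark}
Theorem \ref{T:given} gives the exact step when $v$ is sufficiently modular.
Suppose that $u\vee w\ne m$ for every $u<v$ and every complement $w$ of $v$.
Then the theorem forces $u=v$. If in addition $v$ is a $p$-degree only for
$p=a$, then $v$ has a complement that is an $(i-a)$-degree. This applies to
every generator $v\ne m$, with $a=1$.
\end{remark}

\section{Essential covers}\label{S:covers}

In this section we describe a class of ideals for which Question \ref{Q:Faridi}
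has a positive answer for all $a$ and $b$ simultaneously.

\begin{definition}
(a) A \emph{cover of length $i$} of $I$ is an ideal $J=(u_1,\dots,u_i)$
containing $I$, where $u_1,\dots,u_i$ are pairwise coprime monomials different
from $1$ whose product is $m$.

(b) The cover $J$ is \emph{essential} if the surjection $Q/I\lra Q/J$ induces a
non-zero map
\[
\Tor_i^Q(Q/I,\Bbbk)_m\lra\Tor_i^Q(Q/J,\Bbbk)_m\cong\Bbbk .
\]

(c) The \emph{type} of $u\in L$ with respect to $J$ is the set
\[
\lambda(u)=\{k\in[i] \mid u_k \text{ divides } u\}.
\]
\end{definition}

The map $\lambda$ preserves order. Every generator of $I$ is divisible by some
$u_k$, and the product of the $u_k$ is $m$. Therefore
\begin{equation}\label{E:ends}
\lambda(u)=\emptyset \iff u=\zero,
\qquad\qquad
\lambda(u)=[i] \iff u=m .
\end{equation}

Our main result is the following.

\begin{theorem}\label{T:main}
Suppose that $I$ has an essential cover of length $i$. Then for every subset
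$S\subseteq[i]$ there is an $|S|$-degree $m_S$ of $I$ with $\lambda(m_S)=S$.

For any subsets $S_1,\dots,S_r$ of $[i]$, the meet of $m_{S_1},\dots,m_{S_r}$ is
$\zero$ if $S_1\cap\dots\cap S_r=\emptyset$, and their join is $m$ if
$S_1\cup\dots\cup S_r=[i]$. In particular, whenever $i=a+b$ there are at least
$\binom ia$ pairs $(x,y)$ of complements in which $x$ is an $a$-degree and $y$
is a $b$-degree.
\end{theorem}

The proof is given in Section \ref{S:proof}. We first explain what the
hypothesis means for the Stanley-Reisner ideal $I_\Delta$ of a simplicial
complex $\Delta$ on $[n]$. For a non-empty set $V\subseteq[n]$ we write
$\partial V$ for the complex of its proper subsets.

\begin{corollary}\label{C:joins}
Let $V_1,\dots,V_r$ be disjoint subsets of $[n]$, each with at least two
elements. Suppose that the sphere $\Sigma=\partial V_1*\dots*\partial V_r$ is a
subcomplex of $\Delta$, and that its fundamental cycle is not a boundary in
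$\Delta$ over $\Bbbk$. Then Question \ref{Q:Faridi} has a positive answer for
$I_\Delta$ whenever $a+b=n-1-\dim\Sigma$.
\end{corollary}

\begin{proof}
Put $i=n-1-\dim\Sigma=n-\sum_k(|V_k|-1)$. Exactly $i-r$ elements of $[n]$ lie in
none of the sets $V_k$, and we take them as singletons $V_{r+1},\dots,V_i$. With
$u_k=\prod_{j\in V_k}x_j$, the ideal $J=(u_1,\dots,u_i)$ is the Stanley-Reisner
ideal of $\Sigma$ as a complex on $[n]$. It contains $I_\Delta$. The complex
$\Delta$ has homology and so is not a cone, which gives $m=x_1\cdots x_n$. Thus
$J$ is a cover of length $i$.

The part of degree $m$ of the Koszul complex on $x_1,\dots,x_n$ with
coefficients in $Q/I_\Delta$ is, up to a shift, the reduced cochain complex of
$\Delta$; see \cite{Ho77}. This identification is natural with respect to
subcomplexes. The map in the definition of an essential cover therefore becomes
the restriction
\[
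\widetilde\HH^{n-i-1}(\Delta;\Bbbk)\lra\widetilde\HH^{n-i-1}(\Sigma;\Bbbk).
\]
It is non-zero because its dual is non-zero, and Theorem \ref{T:main} applies.
\end{proof}

\begin{remark}
Let $d\ge 2$ be the least degree of a generator of $I_\Delta$. Then $\Delta$
contains all sets with fewer than $d$ elements, so its $(d-2)$-cycles are
spanned by the cycles of the spheres $\partial V$ with $|V|=d$. Hence the case
$r=1$ of Corollary \ref{C:joins} contains the case $i=n-d+1$ of \cite{FaSh22}.
The corollary itself places no restriction on the degrees of the generators, or
on the dimension of $\Sigma$ relative to that of $\Delta$. For example, it
covers every homology class carried by the boundary of a simplex or of a
cross-polytope.
\end{remark}

An essential cover also gives a bound on the maximal shifts. Let $t_a$ be the
largest total degree of an $a$-degree of $I$.

\begin{corollary}\label{C:shifts}
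If $I$ has an essential cover of length $i$, then $t_a\ge\frac ai\deg m$ for
$1\le a\le i$.
\end{corollary}

\begin{proof}
Let $S$ consist of the indices of $a$ monomials $u_k$ of largest degrees. The
$a$-degree $m_S$ is divisible by their product.
\end{proof}

The following example illustrates Theorem \ref{T:main}.

\begin{example}\label{Ex:square}
Let $\Delta$ be the complex on $[6]$ with facets
\[
\{1,2,3\},\quad \{1,4\},\quad \{2,4\},\quad \{1,5\},\quad \{4,5\},\quad \{6\}.
\]
Its Stanley-Reisner ideal is
\[
I=(x_3x_4,\ x_2x_5,\ x_3x_5,\ x_1x_2x_4,\ x_1x_4x_5)+x_6(x_1,\dots,x_5).
\]
The square $\Sigma=\partial\{1,2\}*\partial\{3,4\}$ is a subcomplex of $\Delta$.
It is not a boundary, because the edge $\{1,4\}$ lies in no triangle of
$\Delta$. Thus $J=(x_1x_2,\ x_3x_4,\ x_5,\ x_6)$ is an essential cover of length
$4$. By Hochster's formula, a set $W$ of three vertices gives a $2$-degree when
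$\Delta|_W$ is disconnected, and a set of four vertices gives one when
$\widetilde\HH_1(\Delta|_W;\Bbbk)\ne 0$. We may take
\[
\begin{aligned}
m_{\{1,2\}}&=x_1x_2x_3x_4, \qquad & m_{\{3,4\}}&=x_1x_5x_6, \\
m_{\{1,3\}}&=x_1x_2x_4x_5, \qquad & m_{\{2,4\}}&=x_3x_4x_6, \\
m_{\{1,4\}}&=x_1x_2x_6,    \qquad & m_{\{2,3\}}&=x_3x_4x_5.
\end{aligned}
\]
The two monomials in each row are complements. Note that $m_S$ can be a proper
multiple of $\prod_{k\in S}u_k$. Here $x_5x_6$ and $x_1x_2x_5$ are not
$2$-degrees of $I$.
\end{example}

\section{The proof of Theorem \ref{T:main}}\label{S:proof}

Let $K$ be the exterior algebra on $\e_1,\dots,\e_i$, with the derivation
$d(\e_k)=1$ as its differential. For $S\subseteq[i]$ we write $\e_S$ for the
product of the $\e_k$ with $k\in S$, taken in increasing order, and $K_{\le S}$
for the span of the $\e_R$ with $R\subseteq S$. We will deduce Theorem
\ref{T:main} from the following statement about chain maps, whose proof descends
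through faces in the manner of Sperner's lemma.

\begin{theorem}\label{T:types}
Let $\lambda$ be an order preserving map from $L$ to the subsets of $[i]$ such
that $\lambda(u)=[i]$ only for $u=m$. Say that a basis element of $C$ with label
$u$ has type $\lambda(u)$. Let $\theta\colon C\lra K$ be a chain map that sends
every basis element of type $S$ into $K_{\le S}$, and suppose that
$\theta(C_i)\ne 0$. Then for every $S\subseteq[i]$ there is an element
$c_S\in C_{|S|}$ such that
\begin{enumerate}
\item  $c_S$ is a combination of basis elements of type exactly $S$;
\item  $dc_S$ is a combination of basis elements whose types are proper subsets
       of $S$; and
\item  $\theta(c_S)=\e_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use descending induction on $|S|$. Some basis element of $C_i$ has non-zero
image under $\theta$. Since $K_{\le S}$ vanishes in degree $i$ for $S\ne[i]$,
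this element has type $[i]$, hence label $m$. A scalar multiple of it satisfies
(1) and (3) for $S=[i]$. It satisfies (2) by Remark \ref{R:minimal}(a).

Now let $S\ne[i]$. Choose $k\notin S$, put $R=S\cup\{k\}$, and assume that $c_R$
has been constructed. By (2) for $R$ we can write
\[
dc_R=c+c',
\]
where $c$ is a combination of basis elements of type $S$, and $c'$ is a
combination of basis elements whose types are proper subsets of $R$ other than
$S$. The set $S$ is maximal among the proper subsets of $R$. Therefore no type
occurring in $c'$ contains $S$.

It follows that $\e_S$ does not occur in $\theta(c')$. The element $\theta(c)$
lies in $K_{\le S}$ and has degree $|S|$, so it is a multiple of $\e_S$. Since
\[
\theta(c)+\theta(c')=d\,\theta(c_R)=d\e_R,
\]
and the coefficient of $\e_S$ in $d\e_R$ is $\pm1$, we obtain
$\theta(c)=\pm\e_S$.

Because $d$ is filtered and $\lambda$ preserves order, the types occurring in
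$dc$ are subsets of $S$. For the same reason each type occurring in $dc'$ is
contained in a type occurring in $c'$, and so is different from $S$. But
$dc=-dc'$. Hence all types occurring in $dc$ are proper subsets of $S$. Thus
$c_S=\pm c$, with the appropriate sign, has the three required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $J=(u_1,\dots,u_i)$ be an essential cover. The Koszul complex on
$u_1,\dots,u_i$ is the minimal free resolution of $Q/J$. Its frame is $K$, and
the label of $\e_S$ is $\prod_{k\in S}u_k$. Lift the surjection $Q/I\lra Q/J$ to
a multigraded map of minimal resolutions, and let $\theta\colon C\lra K$ be the
induced filtered map of frames.

The label of $\e_S$ divides $u$ precisely when $S\subseteq\lambda(u)$, so
$\theta$ sends a basis element with label $u$ into $K_{\le\lambda(u)}$. Since
the cover is essential, $\theta$ is non-zero on some basis element of degree $i$
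and label $m$. In view of \eqref{E:ends}, Theorem \ref{T:types} applies. Each
$c_S$ is non-zero by (3), and we take for $m_S$ the label of any basis element
occurring in it. This is an $|S|$-degree of type $S$.

As $\lambda$ preserves order, the type of the meet of $m_{S_1},\dots,m_{S_r}$ is
contained in $S_1\cap\dots\cap S_r$, and the type of their join contains
$S_1\cup\dots\cup S_r$. The assertions on meets and joins now follow from
\eqref{E:ends}. Finally, the $m_S$ are distinct because their types are, and
$m_S$ and $m_{[i]\smsm S}$ are complements.
\end{proof}

\section{Products in Koszul homology}\label{S:products}

Not every ideal has an essential cover. The Stanley-Reisner ideal of the
pentagon has $t_1=2$, $t_2=3$, and $t_3=\deg m=5$, so by Corollary
\ref{C:shifts} it has no essential cover of length $3$. This ideal is
Gorenstein, and its last syzygy is a product in the algebra
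$H=\Tor^Q(Q/I,\Bbbk)$. In this section we treat syzygies of that kind.

The basis elements of $C$ give a multigraded basis of $H$, and the product of
$H$ can be computed in Taylor's resolution, \cite{Ge76}. Let $f$ and $g$ be
basis elements with labels $u$ and $w$. Their product in $H$ is zero unless $u$
and $w$ are coprime. In that case it is the part of
$\pi(\iota f\cdot\iota g)$ with label $uw$.

A non-zero product in degree $m$ gives a pair of complements at once. We show
that it also gives complements in the two neighboring pairs of steps.

\begin{theorem}\label{T:products}
Let $p,q\ge 0$ with $p+q=i$, and suppose that the product
$H_p\otimes H_q\lra H_i$ is non-zero in multidegree $m$. Then Question
\ref{Q:Faridi} has a positive answer for all $a,b\ge 1$ with $a+b=i$ and
$|a-p|\le 1$.
\end{theorem}

\begin{proof}
There are basis elements $f\in C_p$ and $g\in C_q$ whose product in $H$ is
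non-zero and has multidegree $m$. Their labels $u$ and $w$ are coprime, with
$uw=m$. In particular $u$ and $w$ are complements, which settles the case $a=p$.
The algebra $H$ is graded commutative, so it remains to consider $a=p+1$ and
$b=q-1$.

Choose the form $\varphi$ of Section \ref{S:Taylor} so that
$\Phi(f\otimes g)\ne 0$. Let $z$ be a generator that divides $w$, and put
\[
h=\pi(e_z\cdot\iota f)\in C_{p+1},
\qquad
f'=\pi(e_z\cdot\iota\,df)\in C_p .
\]
Then $dh=f-f'$. Every label occurring in $h$ divides $uz$. Every label occurring
in $f'$ divides $u'z$ for some proper divisor $u'$ of $u$, so its join with $w$
divides $u'w\ne m$. Hence $f'\otimes g\in D$. By Lemma \ref{L:cocycle},
\[
0=\Phi\bigl(d(h\otimes g)\bigr)
 =\Phi(f\otimes g)+(-1)^{p+1}\,\Phi(h\otimes dg).
\]
Therefore $h\otimes dg\notin D$. This means that there are a $(p+1)$-degree $x$
dividing $uz$ and a $(q-1)$-degree $y$ properly dividing $w$ such that
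$x\vee y=m$.

Suppose that a generator $z'$ divides both $x$ and $y$. Then $z'$ divides
$\gcd(uz,w)=z$, hence $z'=z$. Thus $z$ divides $y$, and $x\vee y$ divides
$uy\ne m$. This contradiction shows that $x$ and $y$ are complements.
\end{proof}

\begin{corollary}\label{C:three}
Suppose that $H_i$ contains a non-zero element of multidegree $m$ that is a
product of multihomogeneous elements of homological degree at most $3$. Then
Question \ref{Q:Faridi} has a positive answer whenever $a+b=i$. In particular,
it has a positive answer for every ideal whose algebra $H$ is generated in
homological degrees at most $3$.
\end{corollary}

\begin{proof}
Write the element as $\gamma_1\cdots\gamma_r$, and for $0\le k\le r$ let $p_k$
be the homological degree of $\gamma_1\cdots\gamma_k$. Theorem \ref{T:products}
applies with $p=p_k$ for each $k$. We have $p_0=0$, $p_r=i$, and
$p_k-p_{k-1}\le 3$. Hence every $a$ between $0$ and $i$ is within distance $1$
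of some $p_k$.
\end{proof}

\begin{remark}\label{R:open}
The two criteria are independent. The pentagon satisfies the hypothesis of
Corollary \ref{C:three} but not that of Theorem \ref{T:main}. The edge ideal of
the complete graph on $n\ge 5$ vertices has the essential cover
$(x_1x_2,x_3,\dots,x_n)$ of length $n-1$, by the proof of Corollary
\ref{C:joins} applied to $n$ isolated points. Its resolution is linear, so all
products of elements of positive degree in $H$ vanish, and Corollary
\ref{C:three} does not apply.

A counterexample to Question \ref{Q:Faridi} in steps $(a,b)$ would have no
essential cover of length $a+b$, and the product
$H_p\otimes H_{a+b-p}\lra H_{a+b}$ would vanish in multidegree $m$ for
$|p-a|\le 1$. By Theorem \ref{T:bracket} it would have complements in steps
$(a,q)$ both for some $q<b$ and for some $q>b$. We do not know whether such an
ideal exists.
\end{remark}

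\end{document}
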